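# The Minimal Reheating Temperature in No-Scale Models of Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In no-scale models of inflation with field space curvature $\mathcal R=2/(3\alpha)$, the inflaton decay rate depends on the modular weights of the visible fields. Anomaly-induced decays have been found to set a minimal reheating temperature when these fields are untwisted. We show that other weights cancel all the anomaly-induced and third-generation couplings at once, and we determine the minimum over all matter Kähler potentials. In the MSSM, the couplings of the inflaton to gauge and Yukawa operators obey an all-orders sum rule that is independent of the matter metrics and of the Kähler frame. For modulus-independent holomorphic couplings it gives a lower bound on the leading-order decay rate, which we show is attained. For $\tan\beta=10$ this corresponds to $T_{\rm RH}\gtrsim2\times10^4\sqrt\alpha$ GeV, rising to $3\times10^7\sqrt\alpha$ GeV if the weights are family universal. If the weights respect SU(5), a second sum rule gives $T_{\rm RH}\gtrsim3\times10^7\sqrt\alpha$ GeV even when the Yukawa couplings and the unified gauge kinetic function depend arbitrarily on the modulus. For a general visible sector, we show that such a minimum exists precisely when there is no anomaly-free R-symmetry. Finally, we derive the resulting lower limits on $n_s$.

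## 1 Introduction

The Starobinsky model [1] and its $\alpha$-attractor generalizations arise naturally in no-scale supergravity [2–4]. For field space curvature $\mathcal R=2/(3\alpha)$, the canonical inflaton $\phi$ has the potential

$$V(\phi)=\frac34\,\alpha\,m^2M_P^2\left(1-e^{-\sqrt{\frac{2}{3\alpha}}\frac{\phi}{M_P}}\right)^2,\tag{1.1}$$

where $M_P\simeq2.4\times10^{18}$ GeV and $m\simeq3\times10^{13}$ GeV. After inflation, $\phi$ oscillates and decays at a rate $\Gamma_\phi$. Radiation overtakes the condensate at the temperature [5]

$$T_{\rm RH}=\left(\frac{72}{5\pi^2g_{\rm RH}}\right)^{1/4}\sqrt{\Gamma_\phi M_P}\,,\tag{1.2}$$

with $g_{\rm RH}=915/4$ in the minimal supersymmetric Standard Model (MSSM). If $\Gamma_\phi$ is treated as a free parameter, $T_{\rm RH}$ may lie anywhere between a few MeV and $10^{15}$ GeV. The prediction for the scalar tilt $n_s$ is then uncertain by about $0.01$ [6], which exceeds the experimental error.

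Supergravity generates inflaton decays even in the absence of direct couplings. Endo, Takahashi and Yanagida [7] computed these for a general Kähler potential, and noted that the top Yukawa channel generically bounds $T_{\rm RH}$ from below. In minimal no-scale models this channel cancels, and one is left with anomaly-induced decays to gauge fields [7–11].

Antoniadis, Ellis, Nanopoulos, Olive and Verner [12] recently extended the no-scale analysis to general $\alpha$ and general modular weights $n_r$. They found Yukawa and gauge amplitudes proportional to

$$n_I+n_J+n_K-3\alpha\,,\qquad B_a=3\alpha\,[T_a(G)-T_{R,a}]+2\sum_r n_rT_a(r)\,,\tag{1.3}$$

respectively. Here $T_a$ is a Dynkin index, the sum runs over all matter multiplets, and $T_{R,a}$ is their total index. For untwisted matter ($n_r=1$) and a constant gauge kinetic function, they identified the anomaly-induced decay as an irreducible source of reheating. They evaluate it as $T_{\rm RH}\simeq4\times10^7$ GeV at $\alpha=1$, a value repeated in [13], and quote a minimum of $2.3\times10^8$ GeV in their conclusions. They also point out that the coupling disappears if the gauge kinetic function is instead constant in the symmetric Kähler frame.

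These minimal temperatures refer to one assignment of weights. As we show below, another assignment cancels all three $B_a$ and every Yukawa amplitude except that of the electron. This raises the question whether the inflaton can be decoupled from the MSSM altogether.

We show in this paper that it cannot. For holomorphic couplings that are independent of the inflaton sector, as in the minimal rates of [12], and for *any* matter Kähler potential, the leading-order decay rate satisfies

$$\Gamma_\phi\;\ge\;\frac{243\,\alpha}{128\pi^3\,\Sigma_{\rm I}}\,\frac{m^3}{M_P^2}\,.\tag{1.4}$$

The quantity $\Sigma_{\rm I}$, given in Eq. (5.2), contains only the MSSM gauge and Yukawa couplings. The bound is optimal. We also obtain two much stronger optimal bounds, for family-universal weights and for SU(5)-symmetric weights. The latter allows non-minimal gauge kinetic functions.

Our starting points are the amplitudes of [7] and the exact gauge coupling of Kaplunovsky and Louis [14]. The combinations of couplings that we use are known in other settings. The first is a renormalization-group invariant found by Rystsov and Stepanyantz [15]. It is related to the absence of an anomaly-free R-symmetry in the MSSM [16] and to relations between anomalies and Yukawa determinants [17]. The second is familiar from GUT matching conditions [18], and similar algebra constrains discrete R-symmetries [19]. What is new here, to our knowledge, is their use as sum rules for decay amplitudes and the resulting determination of the minimal decay rate.

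Section 2 specifies the class of models, and Section 3 expresses the total decay rate in covariant form. The sum rules are derived in Section 4. In Section 5 we obtain the bounds and discuss other visible sectors and Kähler frames. Section 6 gives the consequences for reheating and $n_s$, and we conclude in Section 7. Models that saturate the bounds are constructed in the Appendix.

## 2 No-scale models with general matter couplings

We set $M_P=1$ unless it is shown. The inflaton sector contains the volume modulus $T$ and a stabilizer $C$, with [3, 6, 12]

$$\hat K=-3\alpha\ln\left(T+\bar T-\tfrac13|C|^2\right),\qquad \hat W=\sqrt3\,\alpha\,m\,C\left(T-\tfrac12\right)(2T)^{3(\alpha-1)/2}.\tag{2.1}$$

Quartic stabilizing terms for $C$ may be added and play no role below. Setting $C=0$ and $2T=e^{\sqrt{2/(3\alpha)}\,\phi}$ gives Eq. (1.1).

The vacuum at $T=\frac12$, $C=0$ is supersymmetric and has $\hat W=0$. In terms of the canonical fluctuations $\Phi^T=\sqrt{3\alpha}\,(T-\frac12)$ and $\Phi^C=\sqrt\alpha\,C$,

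$$\hat W=m\,\Phi^T\Phi^C+\cdots,\qquad \left.\frac{\partial\hat K}{\partial\Phi^T}\right|_0=-\sqrt{3\alpha}\,,\qquad \left.\frac{\partial\hat K}{\partial\Phi^C}\right|_0=0\,.\tag{2.2}$$

Our bounds on $\Gamma_\phi$ use only Eq. (2.2), so they also apply to deformations of the potential that preserve it.

The visible fields $\Psi_r=Q,U^c,D^c,L,E^c,H_u,H_d$ enter through

$$K=\hat K+\sum_r\Psi_r^\dagger Z_r\Psi_r+(\zeta H_uH_d+{\rm h.c.})+\cdots,\tag{2.3}$$

$$W=\hat W+\mu_HH_uH_d+Q^TY_UU^cH_u+Q^TY_DD^cH_d+L^TY_EE^cH_d+\cdots,\tag{2.4}$$

and through gauge kinetic functions $f_a$, with GUT normalization for $a=1$. The $Z_r$ are arbitrary positive matrices in flavor space. They and $\zeta$ may depend in any smooth way on $T$, $C$ and their conjugates. The models of [12] have diagonal $Z_r\propto(T+\bar T)^{-n_r}$ and $\zeta=0$.

We make the following assumptions throughout.

- The charged fields lighter than $m$ are those of the MSSM, with conserved matter parity. Other charged fields are much heavier and have been integrated out. Additional singlets that do not mix with $T$ and $C$, such as right-handed neutrinos, are allowed.
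- The soft masses, $\mu_H$ and $m_{3/2}$ are negligible compared with $m$.
- The inflaton decays perturbatively, with the charged scalars at the origin.

We say that a model has *constant couplings* if $f_a$ and $Y_{U,D,E}$ are independent of $T$ and $C$ in the frame (2.1). We will indicate where this further condition is used.

## 3 Inflaton decay rates

### 3.1 Effective interactions

The theory is unchanged by a Kähler transformation combined with a holomorphic redefinition of the matter fields,

$$K\to K+J+\bar J\,,\qquad W\to e^{-J}W\,,\qquad \Psi_r\to\Psi_r'=M_r\Psi_r\,,\tag{3.1}$$

provided that [14]

$$f_a\to f_a-\frac{c_a}{8\pi^2}J-\sum_r\frac{T_a(r)}{4\pi^2}\ln\det M_r\,,\qquad c_a=T_{R,a}-T_a(G)\,.\tag{3.2}$$

From here on, determinants and traces run over flavor.

We first use constant transformations to set $\hat K=0$ and $Z_r=1$ at the vacuum, so that the $Y_F$ ($F=U,D,E$) are the physical Yukawa matrices there. We then choose

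$$J=-\Phi^A\,\partial_A\hat K|_0\,,\qquad M_r=\exp(\Phi^A\gamma_{r,A})\,,\qquad \gamma_{r,A}\equiv Z_r^{-1}\partial_AZ_r|_0\,,\tag{3.3}$$

where $A=T,C$. This removes all terms linear in $\Phi^A$ from $\hat K$ and $Z_r$.

Since $\hat W$ is also quadratic, the factor $e^K$, the Kähler connection and the matter kinetic terms now supply no dimension-five coupling of a single inflaton to visible fields. Nor are there linear vertices from which to build an anomalous triangle diagram. These effects have all been moved into the holomorphic couplings. With canonical gauge fields, the interactions are

$$\mathcal L=\int d^2\theta\,\Phi^A\Big[\sum_a\frac{\alpha_a}{8\pi}\Delta_{a,A}\mathcal W_a\mathcal W_a+Q^T(D_AY_U)U^cH_u+Q^T(D_AY_D)D^cH_d+L^T(D_AY_E)E^cH_d\Big]+{\rm h.c.},\tag{3.4}$$

where $\alpha_a=g_a^2/4\pi$. Suppressing the index $A$,

$$\Delta_a=8\pi^2\,\partial f_a+c_a\,\partial\hat K-2\sum_rT_a(r)\,{\rm tr}\,\gamma_r\,,\tag{3.5}$$

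$$DY_U=\partial Y_U+(\partial\hat K-\gamma_{H_u})Y_U-\gamma_Q^TY_U-Y_U\gamma_U\,,\tag{3.6}$$

and likewise for $Y_D$ and $Y_E$.

For constant couplings and modular weights $n_r$, the $T$ direction has $\gamma_r=-n_r/\sqrt{3\alpha}$. Then $\Delta_a=B_a/\sqrt{3\alpha}$ and $DY=(n_I+n_J+n_K-3\alpha)Y/\sqrt{3\alpha}$, in agreement with Eq. (1.3).

A small gravitino mass can mix $T$ with $C$ before the inflaton decays [9]. We therefore consider a general real scalar in the massive multiplet. Using Eq. (2.2) for the auxiliary fields,

$$\Phi^A=\frac{v^A\phi}{\sqrt2}\,,\qquad F^A=-\frac{m\,\tilde v^A\phi}{\sqrt2}\,,\qquad(\tilde v^T,\tilde v^C)=(\bar v^C,\bar v^T)\,,\tag{3.7}$$

where $v$ is a unit vector. Quantities without an index $A$ will be understood as contracted with $v$. All couplings are renormalized at the scale $m$.

### 3.2 Decays to matter fields

Consider a term $d_A\Phi^A\Psi_1\Psi_2\Psi_3$ in Eq. (3.4), with fixed flavor and gauge indices. It produces two fermions $i,j$ and one scalar. The squared amplitude, summed over spins and over the two conjugate final states, is $|d|^2s_{ij}$, where $s_{ij}=(p_i+p_j)^2$.

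The three choices of fermion pair add up to $|d|^2m^2$. Massless three-body phase space has volume $m^2/256\pi^3$, so that

$$\Gamma=\frac1{2m}\,|d|^2m^2\,\frac{m^2}{256\pi^3}=|d|^2\,\Gamma_0\,,\qquad \Gamma_0\equiv\frac{m^3}{512\pi^3M_P^2}\,.\tag{3.8}$$

The $F$-term produces three scalars, with summed squared amplitude $|d_A\tilde v^A|^2m^2$. Its rate is therefore Eq. (3.8) with $v\to\tilde v$. Summing over gauge indices gives multiplicities $N_F=(6,6,2)$ for $F=(U,D,E)$.

### 3.3 Decays to gauge multiplets

Let $\kappa_a=\alpha_a\Delta_a/2\pi$. Each of the two equal-helicity gauge boson final states has an amplitude of modulus $|\kappa_a|m^2/2\sqrt2$. Including the factor for identical particles,

$$\Gamma(\phi\to A_aA_a)=\frac{N_a|\kappa_a|^2m^3}{128\pi}=N_a\alpha_a^2|\Delta_a|^2\,\Gamma_0\,,\tag{3.9}$$

with $N_a=(1,3,8)$. The gaugino vertex $\frac14\kappa_{a,A}F^A\lambda\lambda$ gives amplitudes of the same modulus with $v\to\tilde v$.

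### 3.4 The total rate and its cancellations

The coupling $\zeta$, couplings to singlets and couplings to a hidden sector open different final states at leading order, so they can only increase the width. We conclude that

$$\Gamma_\phi\ge\Gamma_0\left[\mathcal Q(v)+\mathcal Q(\tilde v)\right],\qquad \mathcal Q=\sum_aN_a\alpha_a^2|\Delta_a|^2+\sum_FN_F\|DY_F\|^2\,,\tag{3.10}$$

where $\|X\|^2={\rm tr}\,X^\dagger X$. Equality holds when these extra channels are absent.

For $\tilde v=v$, as for a Majorana mass, Eq. (3.10) reproduces Eqs. (18) and (28) of [7]. The gauge boson rate (3.9) also agrees with [12]. Our rate for each fermionic three-body channel is four times that in Eq. (3.24) of [12]; we use the normalization derived above, which matches [7].

To see how strongly $\mathcal Q$ depends on the matter embedding, take $\alpha=1$, constant couplings, and

$$(n_Q,n_U,n_D,n_L,n_{H_u},n_{H_d})=(1,1,0,1,1,2)\,,\qquad(n_{e^c},n_{\mu^c},n_{\tau^c})=(9,0,0)\,.\tag{3.11}$$

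Then

$$B_3=-9+6+3=0\,,\qquad B_2=-15+9+3+3=0\,,\qquad \tfrac53B_1=-33+1+8+3+18+3=0\,.\tag{3.12}$$

The weights in every Yukawa coupling except that of the electron add up to 3. Hence $\mathcal Q=54\,y_e^2$, six orders of magnitude below its value for untwisted matter. The anomaly-induced channel is therefore not irreducible once twisted fields are allowed. We now show why some channel always survives.

## 4 Sum rules for the inflaton couplings

### 4.1 Gauge and Yukawa couplings

The Yukawa matrices are invertible, so we may define

$$t_F\equiv{\rm tr}\left(Y_F^{-1}DY_F\right).\tag{4.1}$$

By Eqs. (3.5) and (3.6), each $\Delta_a$ and $t_F$ is the derivative of a holomorphic function ($8\pi^2f_a$ or $\ln\det Y_F$), plus a linear combination of $\partial\hat K$ and the quantities $-{\rm tr}\,\gamma_r$. The coefficients are listed in Table 1.

| | $\partial\hat K$ | $Q$ | $U^c$ | $D^c$ | $L$ | $E^c$ | $H_u$ | $H_d$ | multiplier |
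|---|---|---|---|---|---|---|---|---|---|
| $5\Delta_1$ | 33 | 1 | 8 | 2 | 3 | 6 | 3 | 3 | $1$ |
| $\Delta_2$ | 5 | 3 | 0 | 0 | 1 | 0 | 1 | 1 | $3$ |
| $\Delta_3$ | 3 | 2 | 1 | 1 | 0 | 0 | 0 | 0 | $-6$ |
| $t_U$ | 3 | 1 | 1 | 0 | 0 | 0 | 3 | 0 | $-2$ |
| $t_D$ | 3 | 1 | 0 | 1 | 0 | 0 | 0 | 3 | $4$ |
| $t_E$ | 3 | 0 | 0 | 0 | 1 | 1 | 0 | 3 | $-6$ |
| weighted sum | 18 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | |

*Table 1: Coefficients of $\partial\hat K$ and of $-{\rm tr}\,\gamma_r$ in the inflaton couplings.*

All seven matter columns cancel in the weighted sum, whereas the Kähler column does not. Thus

$$5\Delta_1+3\Delta_2-6\Delta_3-2t_U+4t_D-6t_E=18\,\partial\hat K+\partial h\equiv S\,,\tag{4.2}$$

where

$$h=8\pi^2(5f_1+3f_2-6f_3)-2\ln\det Y_U+4\ln\det Y_D-6\ln\det Y_E\,.\tag{4.3}$$

For constant couplings $\partial h=0$, and $S=-18\sqrt{3\alpha}\,v^T$ is fixed by the curvature of field space.

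As a check, untwisted matter has

$$(5B_1,B_2,B_3)=(66-99\alpha,\;14-15\alpha,\;12-9\alpha)\,,\qquad\sqrt{3\alpha}\,t_F=9(1-\alpha)\,.\tag{4.4}$$

The left-hand side of Eq. (4.2) is then $-54\alpha/\sqrt{3\alpha}$, as required.

### 4.2 Frame and scale independence

To all orders of perturbation theory, in a scheme that respects holomorphy, the running gauge couplings satisfy [14]

$$\mathcal F_a\equiv\frac1{g_a^2}+\frac{T_a(G)}{8\pi^2}\ln g_a^2={\rm Re}f_a+\frac{b_a}{8\pi^2}\ln\frac\Lambda\mu+\frac{c_a}{16\pi^2}\hat K-\sum_r\frac{T_a(r)}{8\pi^2}\ln\det Z_r(\mu)\,.\tag{4.5}$$

Here $b_a=(33/5,1,-3)$ and $\Lambda$ is a field-independent cutoff. The physical Yukawa matrices $\hat Y_F$ obey

$$|\det\hat Y_U|^2=\frac{e^{3\hat K}\,|\det Y_U|^2}{\det Z_Q\,\det Z_U\,Z_{H_u}^3}\,,\tag{4.6}$$

and similarly for $D$ and $E$. It follows that $\Delta_a=16\pi^2\partial\mathcal F_a$ and $t_F=\partial\ln|\det\hat Y_F|^2$.

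The cancellations in Table 1 then show that Eq. (4.2) is the derivative of the identity

$$\mathcal U\equiv16\pi^2(5\mathcal F_1+3\mathcal F_2-6\mathcal F_3)+\ln\frac{|\det\hat Y_D|^8}{|\det\hat Y_U|^4|\det\hat Y_E|^{12}}=18\hat K+h+\bar h+108\ln\frac\Lambda\mu\,.\tag{4.7}$$

The function $\mathcal U$ is built from physical couplings, so $S=\partial\mathcal U$ is the same in every Kähler frame. The right-hand side contains no wave-function factor, so $S$ is independent of $\mu$ to all orders in the visible couplings. Up to a constant, $\mathcal U+108\ln\mu$ is $-12$ times the logarithm of the invariant ${\rm RGI}_2$ of [15]. Equation (4.7) gives the dependence of that invariant on the inflaton.

### 4.3 Gauge couplings alone

A different combination of the first three rows of Table 1 gives

$$5\Delta_1-3\Delta_2-2\Delta_3=12\,\partial\hat K+8\pi^2\partial(5f_1-3f_2-2f_3)+6\,{\rm tr}\,(2\gamma_Q-\gamma_U-\gamma_E)\,.\tag{4.8}$$

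The second term vanishes if $f_a=f(T,C)+{\rm const}_a$, for any holomorphic function $f$. The third vanishes if $Q$, $U^c$ and $E^c$ have equal weights, as they do when they form $\mathbf{10}$ representations of SU(5). The weights may still differ between families. In this case

$$5\Delta_1-3\Delta_2-2\Delta_3=12\,\partial\hat K\,.\tag{4.9}$$

No condition is placed on the Yukawa couplings or on the metrics of $D^c$, $L$, $H_u$ and $H_d$. For the untwisted values (4.4), both sides equal $-36\alpha/\sqrt{3\alpha}$.

## 5 The minimal decay rate

### 5.1 Arbitrary matter metrics

Write the left-hand side of Eq. (4.2) as $\sum_ap_a\Delta_a+\sum_Fq_Ft_F$, with $p=(5,3,-6)$ and $q=(-2,4,-6)$. Since $|t_F|\le\|Y_F^{-1}\|\,\|DY_F\|$, the Cauchy–Schwarz inequality gives

$$|S|^2\le\left[\sum_a\frac{p_a^2}{N_a\alpha_a^2}+\sum_F\frac{q_F^2}{N_F}\|Y_F^{-1}\|^2\right]\mathcal Q\equiv\Sigma_{\rm I}\,\mathcal Q\,.\tag{5.1}$$

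Explicitly,

$$\Sigma_{\rm I}=\frac{25}{\alpha_1^2}+\frac3{\alpha_2^2}+\frac9{2\alpha_3^2}+\frac23\sum_{i=u,c,t}\frac1{y_i^2}+\frac83\sum_{i=d,s,b}\frac1{y_i^2}+18\sum_{i=e,\mu,\tau}\frac1{y_i^2}\,.\tag{5.2}$$

For constant couplings, $|S(v)|^2+|S(\tilde v)|^2=972\,\alpha\,(|v^T|^2+|v^C|^2)=972\,\alpha$. Applying Eq. (5.1) to both terms in Eq. (3.10), we obtain

$$\Gamma_\phi\ge\frac{972\,\alpha}{\Sigma_{\rm I}}\,\Gamma_0\,.\tag{5.3}$$

This is Eq. (1.4), our main result. It holds for every matter Kähler potential of the form (2.3), including flavor-violating ones, and for any mixing between $T$ and $C$. In the Appendix we show that equality is reached by suitable real modular weights, so the bound cannot be improved even within the class of models considered in [12].

### 5.2 Family-universal weights

The sum (5.2) is dominated by the first generation, because the sum rule can be satisfied by varying only the smallest Yukawa couplings. This is no longer possible if each $\gamma_r$ is proportional to the unit matrix. For constant couplings we then have $DY_F=\frac13t_FY_F$, so $|t_F|=3\|DY_F\|/\|Y_F\|$. Repeating the argument gives

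$$\Gamma_\phi\ge\frac{972\,\alpha}{\Sigma_{\rm II}}\,\Gamma_0\,,\qquad\Sigma_{\rm II}=\frac{25}{\alpha_1^2}+\frac3{\alpha_2^2}+\frac9{2\alpha_3^2}+\frac6{\|Y_U\|^2}+\frac{24}{\|Y_D\|^2}+\frac{162}{\|Y_E\|^2}\,.\tag{5.4}$$

The three norms are approximately $y_t$, $y_b$ and $y_\tau$. All seven modular weights remain arbitrary.

### 5.3 Unified weights and non-minimal gauge kinetic functions

We now drop the assumption of constant couplings and impose instead the conditions leading to Eq. (4.9). Applying the Cauchy–Schwarz inequality to the gauge part of $\mathcal Q$ gives

$$\Gamma_\phi\ge\frac{432\,\alpha}{\Sigma_{\rm III}}\,\Gamma_0\,,\qquad\Sigma_{\rm III}=\frac{25}{\alpha_1^2}+\frac3{\alpha_2^2}+\frac1{2\alpha_3^2}\,.\tag{5.5}$$

Thus no unified function $f(T)$ can cancel the anomaly-induced couplings to all three gauge groups. This bound is independent of $\tan\beta$ and of the flavor structure. The bounds (5.4) and (5.5) are also attained, as shown in the Appendix.

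The sum rules (4.2) and (4.8) hold to all orders, whereas the rate (3.10) is a leading-order result. Loop corrections do not undo the bounds, even when most amplitudes have been tuned away. In the frame (3.3), every diagram for these decays contains one vertex from Eq. (3.4). The corrected rate is therefore still a quadratic form in the variables $\sqrt{N_a}\,\alpha_a\Delta_a$ and $\sqrt{N_F}\,DY_F$. Its matrix differs from the identity by loop factors with no inverse powers of Yukawa couplings, so the bounds receive only relative corrections of loop order. The conditions on $\gamma_r$ used in Eqs. (5.4) and (5.5) refer to the scale $m$; imposing them at a higher scale introduces the usual running corrections.

### 5.4 Other visible sectors

Consider now any perturbative visible sector with constant couplings and at most one U(1) factor, and let $W_3$ be its trilinear superpotential. The derivation of Section 3 is unchanged, with the Yukawa part of $\mathcal Q$ replaced by $\frac16\sum_{ijk}|DY_{ijk}|^2$.

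Along the $T$ direction, define the matrices $R_r=2\gamma_r/\partial\hat K$. By Eqs. (3.5) and (3.6), $\mathcal Q$ vanishes if and only if

$$\sum_r(R_r\Psi_r)\cdot\frac{\partial W_3}{\partial\Psi_r}=2W_3\,,\qquad T_a(G)+\sum_rT_a(r)\,{\rm tr}\,(R_r-1)=0\quad\text{for all }a\,.\tag{5.6}$$

For real diagonal $R_r$, these are the conditions for an R-symmetry of $W_3$ with no mixed $R\,G_a^2$ anomalies.

Any complex solution yields a real diagonal one. In a basis of generalized eigenvectors of the $R_r$, the first condition implies that the eigenvalues in each monomial of $W_3$ add up to 2. Their real parts then also add up to 2, and they satisfy the real part of the second condition. Conversely, given such an R-symmetry, the modular weights

$$n_r=\tfrac32\,\alpha\,R_r\tag{5.7}$$

make $\mathcal Q$ vanish.

If there is no such symmetry, then as the $R_r$ vary, the vector $(\Delta_a,DY)/\partial\hat K$ sweeps out a finite-dimensional affine space that misses the origin. Its distance from the origin is positive. Hence $\min\mathcal Q$ is a positive multiple of $|\partial\hat K|^2=3\alpha$.

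We conclude that *the gauge and Yukawa decay rate has a nonzero minimum over all matter metrics if and only if $W_3$ admits no anomaly-free continuous R-symmetry.* For the MSSM, Eq. (4.2) exhibits the obstruction.

### 5.5 Other Kähler frames

For arbitrary holomorphic couplings, Eqs. (3.10) and (5.1) still give, for an inflaton along $T$,

$$\Gamma_\phi\ge\frac{324\,\sigma^2}{\Sigma_{\rm I}}\,\Gamma_0\,,\qquad\sigma\equiv\frac{|\partial\,\mathcal U|}{18}\,.\tag{5.8}$$

The choice of the frame in which the couplings are constant, whose importance was noted in [12], enters this bound only through the invariant $\sigma$.

To see how $\sigma$ can vary, introduce the disc coordinate $z=(2T-1)/(2T+1)$. Equation (4.7) shows that $\mathcal U$ equals $-54\alpha\ln(1-|z|^2)$ plus a harmonic function. The metric is $3\alpha/(1-|z|^2)^2$, so a vacuum located at $z$ has

$$\sigma=\sqrt{3\alpha}\,\left|\bar z+(1-|z|^2)\,k(z)\right|\,,\tag{5.9}$$

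where $k$ is holomorphic wherever $h$ is regular.

Constant couplings in the frame (2.1) correspond to $k=-1/(1-z)$, for which $\sigma=\sqrt{3\alpha}$ everywhere. Constant couplings in the symmetric frame correspond to $k=0$, for which $\sigma=\sqrt{3\alpha}\,|z|$. The decoupling found in that frame in [12] therefore requires the vacuum to lie exactly at the center of the disc.

More generally, keep the visible sector fixed and average over vacua on a circle $|z|=\rho$ inside which $k$ is regular. The cross term in $\sigma^2$ is proportional to ${\rm Re}\,(zk)$, which averages to zero. Hence

$$\langle\sigma^2\rangle=3\alpha\left[\rho^2+(1-\rho^2)^2\langle|k|^2\rangle\right]\ge3\alpha\rho^2\,.\tag{5.10}$$

Modulus-dependent couplings can thus remove the bound at special vacua, but never on an open region of field space. If $k$ is regular on the whole disc, then $\sup\sigma^2\ge3\alpha$.

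## 6 Reheating and the CMB observables

Writing $\Gamma_\phi=\mathcal Q\,\Gamma_0$, Eq. (1.2) becomes

$$T_{\rm RH}\simeq2.4\times10^8\ {\rm GeV}\,\sqrt{\mathcal Q}\,\left(\frac m{3\times10^{13}\ {\rm GeV}}\right)^{3/2}.\tag{6.1}$$

Decays to hidden radiation do not weaken the resulting limits, since the visible energy density at reheating is proportional to $\Gamma_{\rm vis}\Gamma_\phi\ge\Gamma_{\rm vis}^2$. A smaller $g_{\rm RH}$ would only raise them.

For illustration we adopt rounded couplings at the scale $m$, representative of $\tan\beta=10$ and TeV-scale superpartners (see [20] for running parameters):

$$\alpha_a^{-1}=(32,26,22)\,,\qquad(y_t,y_b,y_\tau)=(0.6,\,0.08,\,0.08)\,,\qquad(y_u,y_d,y_e)=(0.35,\,6,\,2.2)\times10^{-5}\,.\tag{6.2}$$

The second generation is negligible in all the sums. The results are shown in Table 2.

| Matter metrics | Holomorphic couplings | $\Sigma$ | $\mathcal Q_{\min}/\alpha$ | $T_{\rm RH}^{\min}/\sqrt\alpha$ |
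|---|---|---|---|---|
| I: arbitrary | constant | $9.2\times10^{10}$ | $1.05\times10^{-8}$ | $2.4\times10^4$ GeV |
| II: family universal | constant | $5.9\times10^4$ | $1.65\times10^{-2}$ | $3.1\times10^7$ GeV |
| III: SU(5) symmetric | any $Y_F(T)$, unified $f(T)$ | $2.8\times10^4$ | $1.55\times10^{-2}$ | $3.0\times10^7$ GeV |

*Table 2: Minimal reheating temperatures for $m=3\times10^{13}$ GeV and the inputs (6.2).*

Rescaling $Y_D$ and $Y_E$ to $\tan\beta=2$ lowers the first two temperatures by a factor of about 3 and leaves the third unchanged.

With the same inputs, untwisted matter at $\alpha=1$ has $\mathcal Q\simeq0.065$ and $T_{\rm RH}\simeq6\times10^7$ GeV, comparable to the estimate of $4\times10^7$ GeV in [12, 13]. Family-universal or unified weights can therefore lower the temperature only by a factor of about 2. The integer weights (3.11) give $4\times10^4$ GeV, close to the absolute minimum.

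We next translate these limits into limits on $n_s$. Let $x=e^{\sqrt{2/(3\alpha)}\,\phi_*}$, where $\phi_*$ is the field value when the pivot scale $k_*=0.05\ {\rm Mpc}^{-1}$ leaves the horizon. At leading order in slow roll, the potential (1.1) gives

$$n_s=1-\frac{8(x+1)}{3\alpha(x-1)^2}\,,\qquad r=\frac{64}{3\alpha(x-1)^2}\,,\qquad m=\sqrt{24\pi^2A_s}\,\frac{4x}{3\alpha(x-1)^2}\,,\tag{6.3}$$

with $A_s=2.1\times10^{-9}$. For matter-like oscillations and no later entropy production, the standard matching condition [6, 12] reads

$$N_*=\frac{3\alpha}4\left(x-x_{\rm end}-\ln\frac x{x_{\rm end}}\right)=61.40+\frac12\ln V_*-\frac13\ln\rho_{\rm end}+\frac13\ln T_{\rm RH}\,,\tag{6.4}$$

where $\rho_{\rm end}=\frac32V(\phi_{\rm end})$.

The middle expression increases with $x$. At fixed $\mathcal Q$, the right-hand side depends on $x$ through $\frac56\ln m+\ln(1-1/x)$, which decreases for $x>1$. Hence $x$ increases with $\mathcal Q$. Each of our bounds thus gives a lower limit on $N_*$ and $n_s$, and an upper limit on $r$, for every $\alpha$. Table 3 gives the values for $\alpha=1$, where $\phi_{\rm end}\simeq0.63$.

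| Reheating | $N_*$ | $n_s$ | $r$ |
|---|---|---|---|
| $T_{\rm RH}=4$ MeV (nucleosynthesis) | 42.2 | 0.9545 | 0.0058 |
| Bound I | 47.4 | 0.9594 | 0.0047 |
| Bounds II and III | 49.7 | 0.9612 | 0.0043 |
| Instantaneous | 55.6 | 0.9653 | 0.0034 |

*Table 3: Leading slow-roll predictions for $\alpha=1$. Higher orders shift the values of $n_s$ by a nearly common amount of order $10^{-3}$.*

The allowed range of $n_s$ shrinks from $0.011$ to $0.006$ with no assumption on the matter metrics, and to $0.004$ in cases II and III.

Equation (6.3) also implies

$$m^2=6\pi^2A_s\left(1-n_s-\frac r8\right)^2,\qquad\alpha>\frac r{3(1-n_s)^2}\,.\tag{6.5}$$

A measurement of $r$ would therefore turn Table 2 into lower limits on $T_{\rm RH}$ with no free inflationary parameter.

## 7 Summary and conclusions

We have determined how slowly the modulus inflaton of no-scale supergravity can decay. Any individual channel can be cancelled by a choice of modular weights, including the anomaly-induced channels that set the minimal temperature in [12]. However, the sum rule (4.2) prevents all channels from vanishing together.

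For constant holomorphic couplings, the minimum of the leading-order rate over all matter Kähler potentials is given by Eq. (5.3). It corresponds to $T_{\rm RH}\simeq2\times10^4\sqrt\alpha$ GeV for $\tan\beta=10$. Family-universal weights raise the minimum to about $3\times10^7\sqrt\alpha$ GeV. So do SU(5)-symmetric weights, even with arbitrary modulus dependence in the Yukawa couplings and the unified gauge kinetic function. The minimum exists because the MSSM has no anomaly-free R-symmetry, and this criterion extends to other visible sectors.

These results concern perturbative decays. The numerical limits would change if additional charged fields were lighter than the inflaton. For general modulus-dependent couplings the bound takes the frame-independent form (5.8), which becomes trivial only when the vacuum is a stationary point of $\mathcal U$. Within the three classes of models in Table 2, $T_{\rm RH}$ and $n_s$ are bounded from below without knowledge of the individual modular weights.

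## A Models that saturate the bounds

We take $\zeta=0$ and diagonal metrics $Z_r=(T+\bar T)^{-n_r}$ at the scale $m$, so that $\mathcal Q$ vanishes along the $C$ direction. We rotate the right-handed fields so that $Y_F=V_F\,{\rm diag}(y_{F,i})$, with $V_F$ unitary. This allows arbitrary quark mixing.

We give $Q$ and $L$ family-universal weights, and give the right-handed fields weights $n_{F,i}$. Define

$$\nu_{U,i}=n_Q+n_{U,i}+n_{H_u}-3\alpha\,,\tag{A.1}$$

and similarly $\nu_{D,i}$ and $\nu_{E,i}$, with $\nu_F=\sum_i\nu_{F,i}$. For constant couplings, $\sqrt{3\alpha}\,DY_F=Y_F\,{\rm diag}(\nu_{F,i})$. The rate and the sum rule become

$$3\alpha\,\mathcal Q=\sum_aN_a\alpha_a^2B_a^2+\sum_{F,i}N_Fy_{F,i}^2\nu_{F,i}^2\,,\qquad\sum_ap_aB_a+\sum_Fq_F\nu_F=-54\alpha\,.\tag{A.2}$$

The values

$$B_a=-\frac{54\alpha}{\Sigma_{\rm I}}\frac{p_a}{N_a\alpha_a^2}\,,\qquad\nu_{F,i}=-\frac{54\alpha}{\Sigma_{\rm I}}\frac{q_F}{N_Fy_{F,i}^2}\tag{A.3}$$

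obey the sum rule and give $\mathcal Q=972\alpha/\Sigma_{\rm I}$. It remains to realize them with modular weights. From Table 1,

$$B_3=\nu_U+\nu_D+9\alpha-3(n_{H_u}+n_{H_d})\,,\qquad B_2=-15\alpha+9n_Q+3n_L+n_{H_u}+n_{H_d}\,.\tag{A.4}$$

We solve the first equation for $n_{H_u}+n_{H_d}$, the second for $3n_Q+n_L$, and Eq. (A.1) and its analogues for the nine right-handed weights. The sum rule then forces $B_1$ to take the value in Eq. (A.3). This proves that Eq. (5.3) is attained.

The weights do not grow as the Yukawa couplings become small. All terms in the sum rule have the same sign, so $|\nu_{F,i}|\le27\alpha$.

For Eq. (5.4), we use the same construction with $\Sigma_{\rm I}\to\Sigma_{\rm II}$ in $B_a$ and the family-independent values

$$\nu_{F,i}=-\frac{54\alpha}{\Sigma_{\rm II}}\frac{3q_F}{N_F\|Y_F\|^2}\,.\tag{A.5}$$

In both constructions $n_L$ and $n_{H_u}$ remain free. Choosing $n_L+n_{H_u}=3\alpha/2$, and weight $3\alpha/2$ for the right-handed neutrinos, also cancels the inflaton couplings to the seesaw sector. The bounds therefore remain optimal when neutrino masses are included.

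For Eq. (5.5), equality requires $DY_F=0$ and

$$\sqrt{3\alpha}\,\Delta_a=-\frac{36\alpha}{\Sigma_{\rm III}}\frac{p'_a}{N_a\alpha_a^2}\,,\qquad p'=(5,-3,-2)\,.\tag{A.6}$$

We give all quarks and leptons unit weight. We choose $f'(\frac12)$ to obtain the required $\Delta_3$, and then $n_{H_u}+n_{H_d}$ to obtain $\Delta_2$. Equation (4.9) fixes $\Delta_1$ to the required value. The $\nu_{F,i}$ are now independent of $i$, and taking $Y_F\propto(T+\frac12)^{-\nu_{F,i}}$ sets $DY_F=0$ without changing the $\Delta_a$.

## References

[1] A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.

[2] E. Cremmer, S. Ferrara, C. Kounnas and D. V. Nanopoulos, Phys. Lett. B 133 (1983) 61.

[3] S. Cecotti, Phys. Lett. B 190 (1987) 86.

[4] J. Ellis, D. V. Nanopoulos and K. A. Olive, arXiv:1305.1247 and arXiv:1307.3537; R. Kallosh, A. Linde and D. Roest, arXiv:1311.0472.

[5] M. A. G. Garcia, K. Kaneta, Y. Mambrini and K. A. Olive, arXiv:2012.10756.

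[6] J. Ellis, M. A. G. Garcia, K. A. Olive and S. Verner, arXiv:2510.18656.

[7] M. Endo, F. Takahashi and T. T. Yanagida, *Inflaton Decay in Supergravity*, arXiv:0706.0986.

[8] M. Endo, K. Kadota, K. A. Olive, F. Takahashi and T. T. Yanagida, hep-ph/0612263.

[9] T. Terada, Y. Watanabe, Y. Yamada and J. Yokoyama, arXiv:1411.6746.

[10] J. Ellis, M. A. G. Garcia, D. V. Nanopoulos and K. A. Olive, arXiv:1503.08867.

[11] Y. Ema, M. A. G. Garcia, W. Ke, K. A. Olive and S. Verner, arXiv:2404.14545.

[12] I. Antoniadis, J. Ellis, D. V. Nanopoulos, K. A. Olive and S. Verner, *Reheating in No-Scale Models of Inflation*, arXiv:2606.31975.

[13] J. Ellis, T. Gherghetta, K. Kaneta, W. Ke and K. A. Olive, *Radiative Corrections and Reheating in Supergravity Models of Inflation*, arXiv:2609.00221.

[14] V. Kaplunovsky and J. Louis, Nucl. Phys. B 422 (1994) 57, hep-th/9402005.

[15] D. M. Rystsov and K. V. Stepanyantz, *All-loop renormalization group invariants for MSSM*, arXiv:2410.10107. For one-loop invariants see D. A. Demir, hep-ph/0408043.

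[16] A. H. Chamseddine and H. Dreiner, hep-ph/9504337.

[17] P. Binétruy and P. Ramond, hep-ph/9412385; E. Dudas, S. Pokorski and C. A. Savoy, hep-ph/9504292; P. Binétruy and E. Dudas, hep-ph/9505295.

[18] J. Hisano, H. Murayama and T. Yanagida, Phys. Rev. Lett. 69 (1992) 1014.

[19] H. M. Lee et al., arXiv:1102.3595.

[20] C. R. Das and M. K. Parida, hep-ph/0010004; S. Antusch and V. Maurer, arXiv:1306.6879.
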